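\documentclass[10pt]{iopart}
\expandafter\let\csname equation*\endcsname=\relax
\expandafter\let\csname endequation*\endcsname=\relax
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}{\mathbb{E}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mJ}{\mathcal{J}}

\begin{document}

\title[Lifetime of hidden oscillations with frustration]{Lifetime of hidden collective oscillations in a frustrated mean-field spin model with non-reciprocal interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the non-reciprocal spin model in which Guislain and Bertin found hidden oscillations, replacing its separable disorder by frustrated Hopfield couplings built from $P$ random patterns. Each pattern carries a limit cycle with $P-1$ additional neutral modes, so that linear stability says nothing about its survival. We prove that the crosstalk between patterns stabilises all these cycles. For $N$ sites and $\ln N\ll P\ll N$, their lifetime is $\exp[(\Lambda+o(1))N^{1/3}P^{2/3}]$, with a constant $\Lambda$ given explicitly in terms of the unfrustrated cycle. The lifetime thus increases with the number of patterns, and it is exponential in $N$ at small fixed load $P/N$. The result holds under two conditions on the cycle, which we verify for generic positive couplings just below the critical temperature. We also show that the oscillations, while absent from the magnetisation, appear in the two-time spin overlap, which requires no knowledge of the disorder.
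\end{abstract}

\section{Introduction}

Many driven systems develop a macroscopic rhythm although none of their constituents is an oscillator. Biochemical clocks are a familiar example \cite{cao}, and non-reciprocal interactions provide a general mechanism \cite{fruchart}. Kinetic Ising models with two species give a minimal description of this phenomenon \cite{collet,gb23,avni}. With separable (Mattis) disorder \cite{mattis}, Guislain and Bertin showed that the oscillations of such a model disappear from the magnetisation, but persist in a disorder-dependent observable \cite{gb24}. Their analysis relies on a change of variables that removes the disorder. They left open whether hidden oscillations exist in this model, and can be detected, when the couplings are frustrated.

Several related situations have been studied since. Many oscillating states arise when separable couplings evolve slowly in time \cite{landscapes}. Non-reciprocally coupled spherical spin glasses show aging with oscillations \cite{lorenzana}, as recently proved in \cite{auffinger}. Cyclic retrieval in asymmetric Hopfield networks has been analysed for two patterns \cite{xue}, and by dynamical mean-field theory for an extensive number of patterns \cite{aguilera,gokmen}. In \cite{aguilera}, storage is found to be possible when the spectral radius of the linear response is less than one. The closest precedent for what follows concerns phase oscillators with Hebbian couplings, whose binary memories are at best neutrally stable \cite{aonishi,holzel}. A signal-to-noise analysis nevertheless predicts a positive storage capacity for them \cite{aonishi}.

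In this paper, we answer the question of \cite{gb24} for Hopfield couplings \cite{hopfield} at small load. We prove that $P$ hidden oscillating states coexist, and we obtain the leading asymptotics of the logarithm of their lifetime, including the constant. To our knowledge, neither this constant nor the scaling $N^{1/3}P^{2/3}$ has been obtained before, even heuristically. The difficulty is that the cycles are only marginally stable, and that their stability comes from the same crosstalk that displaces them. The mechanism is akin to ordering by quenched disorder \cite{henley}, and disorder-induced drift along a neutral mode is known in the Kuramoto model \cite{lucon}. We use phase reduction \cite{kuramoto} and the Freidlin--Wentzell approach to escape times \cite{fw}, with estimates that remain valid when the number of slow variables grows with $N$.

\section{Model and hidden oscillating states}

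\subsection{Definition of the model}

Each site $i=1,\dots,N$ carries a spin $s_i=\pm1$ and a field $h_i=\pm1$. We draw $P$ patterns with independent unbiased entries $\xi_i^a=\pm1$, and set $\alpha=P/N$ and $K_{ij}=N^{-1}\sum_{a}\xi_i^a\xi_j^a$. The two energies are
\be
E_s=-\sum_{i,j}K_{ij}\Big(\frac{J_1}{2}s_is_j+\frac{J_2}{2}h_ih_j+s_ih_j\Big),\qquad
E_h=E_s+\mu\sum_{i,j}K_{ij}s_ih_j .
\ee
A spin flips at rate $[1+\exp(\Delta E_s/T)]^{-1}$ and a field at rate $[1+\exp(\Delta E_h/T)]^{-1}$, where $\Delta E$ is the energy change of the flip. The case $P=1$ is the model of \cite{gb24}. For large $P$, the three couplings of a triangle become independent Gaussian variables after rescaling, so that half of the triangles are frustrated.

We write $\sigma_i=(\sigma_{i1},\sigma_{i2})=(s_i,h_i)$ and introduce the overlaps $W^a=N^{-1}\sum_i\xi_i^a\sigma_i\in\mathbb R^2$. For $u\in\mathbb R^2$, let
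\be
G(u)=\tanh(Au),\qquad f(u)=G(u)-u,\qquad
A=\frac1T\begin{pmatrix}J_1&1\\1-\mu&J_2\end{pmatrix},
\ee
where $\tanh$ acts on each component. The flip rate of $\sigma_{ik}$ is then
\be\label{rates}
\nu_{ik}=\tfrac12\big[1-\sigma_{ik}G_k(X_i)\big]+O(\alpha),\qquad X_i=\sum_a\xi_i^aW^a,
\ee
the correction being due to the diagonal terms $K_{ii}=\alpha$.

For $P=1$ and $N\to\infty$, the overlap obeys $\dot u=f(u)$. We assume that this equation has a limit cycle $\Gamma(\theta)$ of period $\mT$, parametrised by time, with a Floquet exponent $-\lambda<0$. Its phase response $Z(\theta)$ is the periodic solution of $\dot Z=-\nabla f(\Gamma)^{\rm T}Z$ with $Z\cdot\dot\Gamma=1$. Three averages over the cycle will be needed:
\be\label{coeff}
\gamma=\langle Z\cdot G(\Gamma)\rangle_\Gamma,\quad
\kappa=\big\langle \dot Z\cdot\nabla^2f(\Gamma)[\dot\Gamma,\dot\Gamma]\big\rangle_\Gamma,\quad
D=\Big\langle\sum_{k}Z_k^2\,[1-\Gamma_kG_k(\Gamma)]\Big\rangle_\Gamma .
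\ee
Here $D/N>0$ is the phase diffusion constant of the unfrustrated model, and $\gamma$ is the logarithmic derivative of its frequency with respect to $1/T$. We further assume that
\be\label{hyp}
\kappa>0,\qquad\gamma\neq0 .
\ee
Let $T_c=(J_1+J_2)/2$ and $\mu_c=1+(J_1-J_2)^2/4$. We show in \ref{app:coeff} that all these assumptions hold on an interval of temperatures just below $T_c$ whenever $J_1,J_2>0$, $J_1\ne J_2$, $\mu>\mu_c$ and $\mu\neq2$. This includes the values $J_1=0.6$, $J_2=0.4$, $\mu=1.4$ used in \cite{gb24}.

\subsection{Neutral modes}

Consider oscillations along one pattern, labelled $1$. We replace $\sigma_i$ by $\xi_i^1\sigma_i$ and $\xi_i^a$ by $\eta_i^a=\xi_i^1\xi_i^a$, which leaves the overlaps and the form of Eq.~(\ref{rates}) unchanged. We write $W=(u,Y)$, with $u=W^1$ and $Y=(W^b)_{b\ge2}$. Let $\av$ be the average over a vector $\eta$ with $\eta^1=1$ and independent unbiased signs $\eta^b$, $b\ge2$. Replacing averages over sites by $\av$ and dropping the noise gives
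\be\label{pop}
\dot W=F(W)=\av[\eta f(X)],\qquad X=\eta\cdot W=u+\sum_{b\ge2}\eta^bY^b .
\ee
This equation has the periodic solution $(\Gamma,0)$. However, if a single $Y^j$ is non-zero, the combinations $u\pm Y^j$ are two independent solutions of $\dot u=f(u)$. Their phase difference is arbitrary. The cycle therefore lies on $P-1$ invariant tori, and is not asymptotically stable. Its fate is decided by the terms omitted from Eq.~(\ref{pop}), in particular by the crosstalk
\be
g_b=\frac1N\sum_i\eta_i^b,\qquad b\ge2 .
\ee

\subsection{Lifetime of the oscillations}

Let $d=\min_\theta|W-(\Gamma(\theta),0)|$ be the Euclidean distance to the cycle, and $\tau_\delta$ the first time at which $d\ge\delta$. Our main result is the following.

\medskip\noindent
\emph{Under the above assumptions, there is $\delta_0>0$ such that, for all $\delta\in(0,\delta_0]$ and $\varepsilon>0$, one can find $\alpha_0>0$ and $C_0<\infty$ with this property. Suppose that $C_0\ln N\le P\le\alpha_0N$. With probability tending to one over the patterns as $N\to\infty$, for every choice of the reference pattern and every initial configuration with $d\le\alpha^{1/6}$, one has}
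\be\label{main}
\left|\frac{\ln\tau_\delta}{N^{1/3}P^{2/3}}-\Lambda\right|\le\varepsilon,
\qquad
\Lambda=\frac{3}{4D}\Big(\frac{\gamma^4}{\kappa}\Big)^{1/3},
\ee
\emph{with probability tending uniformly to one over the dynamics. With the same probability, $d\le C_0\alpha^{1/6}$ up to the time $t_-=\exp[(\Lambda-\varepsilon)N^{1/3}P^{2/3}]$.}
\medskip

The initial condition is met, for instance, by independent variables with means $\xi_i^1\Gamma(\theta)$, for which $d=O(\sqrt\alpha)$.

The origin of Eq.~(\ref{main}) is simple to describe. We will see that the amplitudes $x_b$ of the neutral modes move, with diffusion constant $D/N$, in the potential
\be\label{V}
V(x)=\frac\kappa4\Big(|x|^4-\sum_bx_b^4\Big)-\gamma\,g\cdot x .
\ee
The quartic term vanishes on the coordinate axes, which represent the tori. The vector $g$ has norm close to $\sqrt\alpha$ and is spread over all coordinates. It pushes $x$ away from the axes, into a well at $|x|\sim\alpha^{1/6}$ of depth $D\Lambda\alpha^{2/3}$. Escape requires climbing back to an axis, which gives $\ln\tau_\delta\simeq\Lambda N\alpha^{2/3}$. Sections~\ref{sec:red} and \ref{sec:esc} turn this picture into a proof.

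\section{Reduced dynamics}\label{sec:red}

Below, $o(1)$ denotes a quantity that vanishes as $\alpha\to0$ and $(\ln N)/P\to0$. Positive constants $C$, $c$ and those implied by $O(\cdot)$ never depend on $N$ or $P$. Unless otherwise stated, they may depend on three auxiliary parameters, fixed in this order: a large radius $R$, a small number $\varepsilon_1$ and a large integer $L$. Brackets $\langle\cdot\rangle$ denote averages over the dynamics.

\subsection{Slow variables}

Near a linearly stable cycle of an analytic planar vector field, there are analytic coordinates $(\Theta,\Psi)$, with $\Theta$ defined modulo $\mT$, such that $\nabla\Theta\cdot f=1$ and $\nabla\Psi\cdot f=-\lambda\Psi$ \cite{guillamon,huguet}. On the cycle, $\Theta(\Gamma(\theta))=\theta$, $\Psi=0$ and $\nabla\Theta=Z$. We define
\be\label{coord}
\theta=\Theta(u),\qquad x_b=\av\{\eta^b[\Theta(X)-\Theta(u)]\},\qquad y_a=\av[\eta^a\Psi(X)],
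\ee
for $b\ge2$ and $a\ge1$. Inside the averages we insert a fixed smooth cutoff, equal to one for small $|X-u|$, which keeps $X$ in the domain of the coordinates. Let $j$ be the index of a largest $|x_b|$, and $x_\perp$ the vector $x$ without this component. We set
\be
\Delta=|x|+|y|,\qquad p=|x_\perp|+|y|,\qquad \mC_b(x)=x_b(|x|^2-x_b^2).
\ee
Note that $|\mC(x)|\le2|x|^2|x_\perp|$. We show in \ref{app:slow} that $c\,d\le\Delta\le Cd$ near the cycle, and that Eq.~(\ref{pop}) implies
\be\label{slow}
\begin{aligned}
\dot x&=-\hat\kappa(\theta)\,\mC(x)+O(\Delta^3p+\Delta^2|y|),&\qquad \dot x_j&=O(\Delta p^2),\\
\dot y&=-\lambda y+O(\Delta^2p),& \dot\theta&=1+O(\Delta^2).
\end{aligned}
\ee
Here $\hat\kappa=\dot Z\cdot\nabla^2f(\Gamma)[\dot\Gamma,\dot\Gamma]$ has average $\kappa$. Errors on vectors are always measured in Euclidean norm.

\subsection{Crosstalk and thermal noise}

Let $E(W)=N^{-1}\sum_i\eta_iG(\eta_i\cdot W)-\av[\eta\,G(\eta\cdot W)]$. With probability tending to one, and for all reference patterns at once, the disorder satisfies (see \ref{app:noise})
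\begin{align}
&\Big\|\frac1N\sum_i\eta_i\eta_i^{\rm T}-1\Big\|\le C\sqrt\alpha,\qquad |g|^2=\alpha[1+o(1)],\qquad \max_b|g_b|=o(\sqrt\alpha),\label{D1}\\
&\frac1N\sum_{i\in\mathcal S}(\eta_i\cdot\zeta)^2\le C\Big(\alpha+\frac{|\mathcal S|}{N}\ln\frac{\mathrm eN}{|\mathcal S|}\Big)|\zeta|^2\quad\text{for all sets $\mathcal S$ and vectors }\zeta,\label{D2}\\
&|E(W)-E(\tilde W)|\le C\sqrt\alpha\,|W-\tilde W|^{3/4}\quad\text{for }|W|,|\tilde W|\le2.\label{D3}
\end{align}
We fix such a sample. Equation~(\ref{D1}) implies that $|N^{-1}\sum_i\eta_ia_i|^2\le2N^{-1}\sum_ia_i^2$ for any numbers $a_i$, so that $|W|\le2$ always. Since $E(0)=0$, we have $|E(W)|=O(\sqrt\alpha)$.

We cut time into blocks of length $t_0=L\mT$. In each block, time is counted from its start, $(\theta,x,y)$ are the initial coordinates, and probabilities are conditional on the past. For the upper bound on $\tau_\delta$ we also need a tilted dynamics. Given a vector $\zeta=(\zeta^b)_{b\ge2}$ of norm $O(\sqrt\alpha)$, chosen at the start of the block, we multiply $\nu_{ik}$ by
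\be\label{tilt}
1-2\sigma_{ik}Z_k(\theta+t)\,\zeta_i,\qquad
\zeta_i=(\eta_i\cdot\zeta)\,\mathbf 1\{|\eta_i\cdot\zeta|\le\alpha^{1/4}\}.
\ee
This adds $4\nu_{ik}Z_k\zeta_i$ to the drift of $\sigma_{ik}$. Let $M_i(t)$ be the martingale part of $\sigma_i(t)$, and let
\be
M=\frac1N\sum_i\eta_iM_i,\qquad \|M\|=\sup_{t\le t_0}|M(t)|,\qquad
I_i=2\int_0^{t_0}\sum_k\nu_{ik}Z_k^2\,dt .
\ee

We say that a random vector $\mathcal V$ is $\varpi$-sub-Gaussian if $\langle\exp(N\zeta'\cdot\mathcal V)\rangle\le\exp(\varpi N|\zeta'|^2)$ for all $\zeta'$. The following facts hold with or without the tilt (see \ref{app:noise}). First, $\int_0^{t_0}\mJ(t)\,dM$ is $C$-sub-Gaussian for any deterministic matrix $\mJ(t)$ that is bounded together with its derivative. Second, a $\varpi$-sub-Gaussian vector with at most $2P$ components satisfies
\be\label{N1}
\big\langle\exp(N|\mathcal V|^2/8\varpi)\big\rangle\le4\cdot2^P .
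\ee
If $\mathcal V$ is the final value of a martingale, $|\mathcal V|$ may be replaced by the maximal norm along the path. In particular, $\|M\|\le C\sqrt\alpha$ except with probability $\mathrm e^{-P}$. Third, if $\Delta=o(1)$ and $|\zeta|=O(\sqrt\alpha)$, then except with probability $\exp(-cN\sqrt\alpha)$,
\be\label{N2}
\|M\|\le\alpha^{1/4}\quad\text{and}\quad
\Big|\frac1N\sum_i\eta_i\zeta_iI_i-Dt_0\,\zeta\Big|\le C_1\sqrt\alpha .
\ee
It is important that $C_1$ does not depend on $L$.

\subsection{Evolution over one block}

Let $B=\sqrt\alpha+\|M\|$, and denote final values by a superscript $+$. If $\Delta$ is below a constant depending on $L$, and $\|M\|\le\alpha^{1/4}$, then (see \ref{app:block})
\begin{align}
x^+&=x-t_0\nabla V(x)+\mM+\mathcal K+O\big(\Delta^3p+\Delta^2|y|+B(\Delta+B)^{3/4}\big),\label{B1}\\
|y^+|&\le\mathrm e^{-\lambda t_0}|y|+O(\Delta^2p+B),\label{B2}\\
x_j^+&=x_j+t_0\gamma g_j+\mN+\mathcal K_j+O\big((\Delta+B)|g_j|+\Delta|\zeta|+\Delta p^2+B(p+B)^{3/4}\big).\label{B3}
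\end{align}
Here $\nabla V=\kappa\,\mC(x)-\gamma g$. The noise and tilt terms are
\be
\mM_b=\frac1N\sum_i\eta_i^b\int_0^{t_0}Z\cdot dM_i,\qquad
\mathcal K_b=\frac2N\sum_i\eta_i^b\zeta_iI_i,
\ee
and $\mM$ and the scalar $\mN$ are $C$-sub-Gaussian. Inside the block, $W$ remains within $O(\Delta+B)$ of $(\Gamma(\theta+t),0)$.

\subsection{Effective potential}

We introduce the length $\ell=(|\gamma||g|/\kappa)^{1/3}$, of order $\alpha^{1/6}$, and the unit vector $e=\gamma g/|\gamma g|$, whose components are all $o(1)$. With $x=\ell z$, one has $V=\kappa\ell^4U(z)$, where
\be\label{U}
U(z)=\frac14\Big(|z|^4-\sum_bz_b^4\Big)-e\cdot z,\qquad
\frac{3\kappa\ell^4}{4D}=\Lambda\alpha^{2/3}[1+o(1)].
\ee
On bounded sets, the derivatives of $U$ are bounded uniformly in $P$. We call $|z-e|\le\varepsilon_1$ the bottom of the well. Three properties are derived in \ref{app:pot}.

\begin{itemize}
\item[(i)] At the bottom of the well, $|U+3/4|\le C\varepsilon_1+o(1)$ with a numerical constant $C$. For $R\le|z|\le R+1$, $U\ge-R^{-2}-o(1)$.
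\item[(ii)] For $|z|\le R$ outside the bottom of the well, $|\nabla U|\ge c$.
\item[(iii)] The gradient flow of $U$ started from $|z|\le R$ visits the bottom of the well at a time between $1$ and $C$, and satisfies $|z|\le R+2$ until then.
\end{itemize}
The constants in (ii) and (iii) depend only on $R$ and $\varepsilon_1$.

\section{Escape from the oscillating state}\label{sec:esc}

\subsection{Following a prescribed path}\label{sec:track}

We use the slow time $\tilde t=\kappa\ell^2t$, in which a block lasts $\tilde t_0=\kappa\ell^2t_0$. Suppose that $\Delta=O(\ell)$. Let $\bar z(\tilde t)$ be a path starting at $x/\ell$, with duration between $1$ and $C$. We assume that it consists of at most three pieces, on which $\bar z$, $\bar z'$ and $\bar z''$ are bounded independently of $L$. At the start of each block we choose
\be
\zeta=\frac{\kappa\ell^3}{2D}\big[\bar z'+\nabla U(\bar z)\big].
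\ee
There are $O(\alpha^{-1/3})$ blocks. With probability tending to one, Eq.~(\ref{N2}) and $B=O(\sqrt\alpha)$ hold in all of them. As long as $|z-\bar z|\le1$, Eq.~(\ref{B1}) then gives
\be
z^+=z+\tilde t_0\big[\bar z'+\nabla U(\bar z)-\nabla U(z)+O(1/L)+o(1)\big]+\mM/\ell+O(\ell|y|).
\ee
By Eq.~(\ref{B2}), $|y|$ decays geometrically down to $O(\sqrt\alpha)$, so the last terms sum to $o(1)$. The sum of the increments $\mM$ is $C\alpha^{-1/3}$-sub-Gaussian. By Eq.~(\ref{N1}), all its partial sums are $O(\alpha^{1/3})=o(\ell)$ except with probability $\mathrm e^{-P}$. Gronwall's lemma now yields
\be\label{track}
\sup|z-\bar z|\le C/L+o(1),
\ee
with $C$ independent of $L$. At the end of the path, $|y|=O(\sqrt\alpha)$.

Let $1+\phi_{ik}$ be the factor in Eq.~(\ref{tilt}). The relative entropy of the tilted trajectories with respect to the original ones is the tilted average of
\be\label{ent}
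\sum_{i,k}\int\nu_{ik}\big[(1+\phi_{ik})\ln(1+\phi_{ik})-\phi_{ik}\big]dt=[1+o(1)]\sum_{\rm blocks}\sum_i\zeta_i^2I_i .
\ee
By Eq.~(\ref{N2}), each block contributes $NDt_0|\zeta|^2+O(N\alpha)$, with an error constant independent of $L$. The cost of the path is therefore
\be\label{cost}
\frac{N\kappa\ell^4}{4D}\int|\bar z'+\nabla U(\bar z)|^2d\tilde t+N\alpha^{2/3}\big[O(1/L)+o(1)\big].
\ee

\subsection{Lower bound on the lifetime}

We work here without tilt. Initially $|z|\le C$, and we take $R>C+3$. Applying Eq.~(\ref{track}) to the gradient flow, and (iii) with $\varepsilon_1/2$, we find that the system reaches the bottom of the well with $|y|=O(\sqrt\alpha)$, with probability tending to one.

Consider next a block starting with $|z|\le R$ and $|y|=O(\alpha^{1/4})$. We define
\be
\Phi=(1-\varepsilon_1)NV(x)/D,\qquad \zeta=(1-\varepsilon_1^2)\nabla V(x)/D,
\ee
and use $\zeta$, of norm $O(\sqrt\alpha)$, only as a test vector. We call the block good if Eq.~(\ref{N2}) holds. By Eq.~(\ref{B2}), good blocks preserve the bound on $|y|$. They also satisfy $|x^+-x|=O(B)=o(\ell)$. Since the Hessian of $V$ is $O(\alpha^{1/3})$, Eq.~(\ref{B1}) gives, on a good block,
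\be\label{dPhi}
\Phi^+-\Phi\le-\frac{(1-\varepsilon_1)Nt_0}{D}|\nabla V|^2+\frac{N\zeta\cdot\mM}{1+\varepsilon_1}+C\alpha^{1/12}NB^2 .
\ee

To estimate the noise term, we note that at most $CN\sqrt\alpha$ sites have $|\eta_i\cdot\zeta|>\alpha^{1/4}$. The integrals $\int Z\cdot dM_i$ are bounded (see \ref{app:noise}). By Eq.~(\ref{D2}), these sites contribute to $N\zeta\cdot\mM$ at most
\be
C\alpha^{-1/4}\sum_{|\eta_i\cdot\zeta|>\alpha^{1/4}}(\eta_i\cdot\zeta)^2=O\big(N\alpha^{5/4}\ln\alpha^{-1}\big)=o(N\alpha).
\ee
For the other sites, we use the exponential martingale of the jump process. With $\phi_{ik}=-2\sigma_{ik}Z_k\zeta_i$ as above,
\be
\Big\langle\exp\Big[\sum_i\zeta_i\int Z\cdot dM_i-\sum_{i,k}\int\nu_{ik}(\mathrm e^{\phi_{ik}}-1-\phi_{ik})\,dt\Big]\Big\rangle=1 .
\ee
The second sum equals $[1+o(1)]\sum_i\zeta_i^2I_i$, which is controlled by Eq.~(\ref{N2}). Hence
\be
\big\langle\mathbf 1_{\rm good}\exp(N\zeta\cdot\mM)\big\rangle\le\exp\big(NDt_0|\zeta|^2+C_2N\alpha\big),
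\ee
where $C_2$ is independent of $L$.

We now exponentiate Eq.~(\ref{dPhi}) and apply H\"older's inequality with exponents $1+\varepsilon_1$ and $1+1/\varepsilon_1$. The term in $B^2$ contributes $\exp[o(N\alpha)]$, by Eq.~(\ref{N1}) and Jensen's inequality. We obtain
\be\label{super}
\big\langle\mathbf 1_{\rm good}\,\mathrm e^{\Phi^+-\Phi}\big\rangle\le
\exp\Big[-\frac{(1-\varepsilon_1)\varepsilon_1^2Nt_0}{D}|\nabla V|^2+(C_2+1)N\alpha\Big].
\ee
Outside the bottom of the well, $|\nabla V|^2\ge c\alpha$ by (ii). The right-hand side is then at most one if $L$ is large enough.

We stop the process when $|z|>R$, and discard trajectories containing a bad block. Let $\Phi_{\rm in}$ be the maximum of $\Phi$ at the bottom of the well, and $\Phi_{\rm out}$ its minimum on $R\le|z|\le R+1$. By Eq.~(\ref{super}), the average of $\mathrm e^\Phi$ increases by at most $\exp(\Phi_{\rm in}+CN\alpha)$ per block. The probability of having stopped or met a bad block within $n$ blocks is thus at most
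\be
(n+1)\exp(\Phi_{\rm in}-\Phi_{\rm out}+CN\alpha)+n\exp(-cN\sqrt\alpha).
\ee
By (i) and Eq.~(\ref{U}), $\Phi_{\rm out}-\Phi_{\rm in}\ge(\Lambda-\varepsilon/2)N\alpha^{2/3}$ for large $R$ and small $\varepsilon_1$. Since $\sqrt\alpha\gg\alpha^{2/3}$, both terms vanish for $n=\lceil t_-/t_0\rceil$. This proves that $d=O(\alpha^{1/6})$ up to time $t_-$, and gives the lower bound in Eq.~(\ref{main}).

\subsection{Motion along a torus}\label{sec:torus}

For the upper bound, we must also describe distances of order one, where $V$ is no longer an accurate potential. In this subsection $L=1$, blocks start with $d<\delta\le\delta_0$, and $C$, $c$ do not depend on $R$. We assume that $B\le C\sqrt\alpha$ in every block. Over $O(1/\alpha)$ blocks, this fails with probability $O(N\mathrm e^{-P})$.

For $b\neq j$ one has $|x|^2-x_b^2\ge|x|^2/2$. Equations~(\ref{B1}) and (\ref{B2}) therefore give
\be
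\begin{aligned}
|x_\perp^+|&\le(1-\kappa\mT|x|^2/2)|x_\perp|+C(\sqrt\alpha+\Delta^3p+\Delta^2|y|),\\
|y^+|&\le\mathrm e^{-\lambda\mT}|y|+C(\sqrt\alpha+\Delta^2p).
\end{aligned}
\ee
Let $\tilde p=|x_\perp|+c_0|y|$. Choosing first $c_0$ and then $\delta_0$ small, we deduce
\be\label{contract}
\tilde p^+\le(1-c_1\Delta^2)\tilde p+C_3\sqrt\alpha .
\ee
A change of the maximising index $j$ can only decrease $\tilde p^+$. Set $C_*=2C_3/c_1$. While $\Delta^2\tilde p>C_*\sqrt\alpha$, each block lowers $\tilde p$ by at least $C_3\sqrt\alpha$. After $O(\alpha^{-1/2})$ blocks without tilt, the system has thus either escaped or satisfies
\be\label{channel}
\Delta^2\tilde p\le2C_*\sqrt\alpha .
\ee

Suppose now that Eq.~(\ref{channel}) holds and that $|x_j|\ge R\ell/2$. Then $p\le C\sqrt\alpha/x_j^2\le C|x_j|/R^3$ and $|x^+-x|\le C\sqrt\alpha$, so that $j$ and the sign of $x_j$ do not change. Moreover, Eq.~(\ref{contract}) gives $\Delta^2\tilde p^+\le2C_*\sqrt\alpha\,(1-3c_1\Delta^2/4)$, while $(\Delta^+/\Delta)^2\le1+C\Delta^2/R^3$. For large $R$, Eq.~(\ref{channel}) is therefore preserved.

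We push the system along the torus, in the direction favoured by the crosstalk. Let $\varsigma=\pm1$ be such that $\varsigma\gamma g_j\ge0$, and take $\zeta$ along the axis $j$, with
\be
\zeta^j=\varsigma v,\qquad v=\alpha^{5/6}/x_j^2\le C\sqrt\alpha .
\ee
Since $N^{-1}\sum_i|X_i|^2\le C$, at any time at least half of the sites have both rates bounded away from zero. Hence $\varsigma\mathcal K_j=2vN^{-1}\sum_iI_i\ge cv$.

In Eq.~(\ref{B3}), the terms in $g_j$ have a non-negative sum after multiplication by $\varsigma$, if $\delta_0$ is small. The other errors are bounded as follows:
\be
\Delta|\zeta|\le C\delta_0v,\qquad \Delta p^2\le Cv/R,\qquad B(p+B)^{3/4}\le C\alpha^{1/24}v .
\ee
It follows that $\varsigma(x_j^+-x_j)\ge cv+\varsigma\mN$. Let $S=-\alpha^{5/6}/x_j$, whose derivative is $v$. Its second-order Taylor term over a block is $O(\alpha^{11/6}/|x_j|^3)=o(v^2)$, so that
\be
\varsigma(S^+-S)\ge c_2v^2+\varsigma v\mN .
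\ee

Put $S_*=\alpha^{5/6}/(2R\ell)$. As $\mN$ is sub-Gaussian, $\exp[-cN\sum(\varsigma v\mN+c_2v^2/2)]$ is a supermartingale for small $c$, the sum running over past blocks. Except with probability $\exp(-cNS_*)$, we thus have at all steps
\be\label{S}
\varsigma(S-S_{\rm initial})\ge\frac{c_2}{2}\sum v^2-S_* .
\ee
We stop when the system escapes or when $|x_j|<R\ell/2$. Until then $|S|\le4S_*$, so $\sum v^2\le CS_*$. Since $v\ge c\alpha^{5/6}$, this stage lasts $O(1/\alpha)$ blocks. By Eq.~(\ref{ent}), its cost is at most $CN\alpha^{2/3}/R$.

If initially $\varsigma x_j\ge R\ell$, Eq.~(\ref{S}) gives $\varsigma S\ge-3S_*$, that is $\varsigma x_j\ge2R\ell/3$. In this case the stage can only end by an escape.

\subsection{Upper bound on the lifetime}

Starting from any configuration with $d<\delta$, we apply the following steps, stopping as soon as the system escapes.

\begin{enumerate}
\item We let the system relax without tilt until Eq.~(\ref{channel}) holds.
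\item If $|x_j|\ge R\ell/2$, we apply the tilt of Sec.~\ref{sec:torus} until $|x_j|<R\ell/2$. Equation~(\ref{channel}) implies $p^3=O(\sqrt\alpha)$, so that now $\Delta\le R\ell$.
\item Let $z_*$ be the point with a single non-zero coordinate $z_2=2R\varsigma$, where $\varsigma\gamma g_2\ge0$. We follow a path with three pieces: the gradient flow down to the bottom of the well, a straight segment of unit duration within it, and the time reverse of the gradient flow issued from $z_*$. This path exists by (iii).
\item By Eq.~(\ref{track}), for large $L$ we arrive with $\varsigma x_2\ge R\ell$ and with Eq.~(\ref{channel}) satisfied. A second use of the tilt of Sec.~\ref{sec:torus} produces the escape.
\end{enumerate}

In Eq.~(\ref{cost}), the first piece of the path has zero integrand, and the segment contributes $O(\varepsilon_1^2)+o(1)$ to the integral. On the last piece $\bar z'=\nabla U$, so the integral is four times the increase of $U$. This increase is $3/4+O(\varepsilon_1)+o(1)$, because $U(z_*)=o(1)$.

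We switch off the tilt after the first block in which one of the above estimates fails. That block costs at most $O(N\alpha)$. For suitable $R$, $\varepsilon_1$ and $L$, the total relative entropy is then $H\le(\Lambda+\varepsilon/3)N\alpha^{2/3}$. Under the tilted dynamics, escape occurs before time $C/\alpha$ with a probability $Q=1-o(1)$. By the entropy inequality, the probability of this event under the original dynamics is at least
\be
\exp\big[-(H+\ln2)/Q\big]\ge\exp\big[-(\Lambda+\varepsilon/2)N\alpha^{2/3}\big].
\ee
This bound is uniform in the initial configuration, so it applies to successive intervals of length $C/\alpha$ by the Markov property. Since $\ln(1/\alpha)\le\ln N\ll N\alpha^{2/3}$, we obtain $\tau_\delta\le\exp[(\Lambda+\varepsilon)N\alpha^{2/3}]$ with probability tending to one. This completes the proof of Eq.~(\ref{main}).

\section{Spin overlaps}

We now turn to the detection of the oscillations for $t\le t_-$. Let $w(t)$ be the first component of $W^1(t)$. Over any bounded time window, $w$ follows the first component of $\Gamma$ up to $O(\alpha^{1/6})$. Take weights $a_i=\pm1$, known at time $t'$, with mean $\bar a$, and define $q(t)=N^{-1}\sum_i(a_i-\bar a)\sigma_{i1}(t)$. By Eq.~(\ref{rates}), the drift of $q$ is
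\be
-q+\frac1N\sum_i(a_i-\bar a)\big[G_1(X_i)-G_1(u)\big]+O(\alpha)=-q+O(|Y|+\alpha).
\ee
Its martingale part has variance $O(1/N)$ per unit time. For any given $t'\le t\le t_-$, with probability tending to one,
\be\label{q}
q(t)=\mathrm e^{-(t-t')}q(t')+O(\alpha^{1/6}).
\ee

The choice $a_i=\xi_i^1$, for which $\bar a=O(\sqrt\alpha)$, shows that the physical magnetisation is $m(t)=\mathrm e^{-t}m(0)+O(\alpha^{1/6})$. The oscillations are thus hidden. The choice $a_i=\sigma_{i1}(t')$ gives instead
\be\label{auto}
\frac1N\sum_is_i(t')s_i(t)=w(t')w(t)+\mathrm e^{-(t-t')}\big[1-w(t')^2\big]+O(\alpha^{1/6}).
\ee
The left-hand side involves only spin configurations. Once the exponential term has decayed, it is proportional to the hidden signal $w(t)$, and so gives its period and waveform provided $w(t')$ is not small.

Finally, we may take the weights from an independent copy of the system that oscillates along the same pattern. The overlap of the two copies is then $w^{(1)}(t)w^{(2)}(t)+O(\alpha^{1/6}+\mathrm e^{-t})$. If their phases are independent and uniform, the continuous overlap distribution of \cite{gb24} is recovered as $\alpha\to0$, although the disorder can no longer be removed by a change of variables.

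\section{Discussion}

\subsection{Role of the number of patterns}

In the equilibrium Hopfield model at small load, memories are protected by extensive energy barriers \cite{newman}. For oscillating memories with $\ln N\ll P\ll N$, Eq.~(\ref{main}) shows that the lifetime is only a stretched exponential. For example, $P=N^{1/2}$ gives $\ln\tau_\delta\simeq\Lambda N^{2/3}$. In this range, multiplying $P$ by eight multiplies $\ln\tau_\delta$ by four. At any fixed $\alpha\le\alpha_0$, all $\alpha N$ cycles survive for a time exponential in $N$, so the storage capacity is positive. Close to the transition, \ref{app:coeff} gives $\Lambda\propto(T_c-T)^{2/3}$, where the small-load limit is taken first.

\subsection{Range of validity}

The condition $P\gg\ln N$ ensures in particular that no single component of the crosstalk dominates. We make no claim for bounded $P$, nor for $\gamma=0$, and we have not evaluated $\alpha_0$. Conditions~(\ref{hyp}) have been verified only near $T_c$. At lower temperature they amount to two integrals over a planar cycle. Finally, $\tau_\delta$ is the exit time from a fixed neighbourhood of a cycle, and Eq.~(\ref{main}) does not determine the stationary measure.

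\section{Conclusion}

We have shown that hidden collective oscillations survive the frustration generated by Hopfield couplings, and that they can be read from spin configurations alone. Their stability has a nonlinear origin. The crosstalk displaces each cycle by a distance of order $\alpha^{1/6}$ along its neutral modes, and this displacement creates a barrier of order $N\alpha^{2/3}$. The resulting lifetime is fixed, to leading exponential order, by three coefficients of the unfrustrated cycle.

It would be interesting to find the load at which the lifetime stops increasing, and to describe the sequence of patterns visited after an escape. Couplings of the Sherrington--Kirkpatrick type, for which no reference cycle is available, remain an open case.

\appendix

\section{Coefficients}\label{app:coeff}

We set
\be
\rho=\frac{T_c-T}{T},\quad \omega^2=\frac{\mu-\mu_c}{T_c^2},\quad J_-=\frac{J_1-J_2}{J_1+J_2},\quad \chi=\frac{J_-(2-\mu)}{\mu}.
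\ee
The eigenvalues of $A$ are $(1+\rho)(1\pm\mathrm i\omega)$. Let $\mathbf r$ and $\mathbf l$ be the right and left eigenvectors for the upper sign, with $\mathbf r_1=1$ and $\mathbf l\cdot\mathbf r=1$. A direct calculation gives
\be
|\mathbf r_2|^2=\mu-1,\quad \mathbf l_1\mathbf r_1=\frac12-\frac{\mathrm iJ_-}{2\omega},\quad \mathbf l_2\mathbf r_2=\frac12+\frac{\mathrm iJ_-}{2\omega},\quad |\mathbf l|^2=\frac{\mu}{4\omega^2T_c^2}.
\ee
We write $u=\mathsf z\,\mathbf r+{\rm c.c.}$ and expand $\tanh$ to third order. As $f$ is odd, the Hopf normal form \cite{gh} is $\dot{\mathsf z}=[\rho+\mathrm i\omega(1+\rho)]\mathsf z-\mathsf c|\mathsf z|^2\mathsf z+\dots$, with
\be
\mathsf c=(1+\omega^2)(1+\mathrm i\omega)\sum_k\mathbf l_k\mathbf r_k|\mathbf r_k|^2
=\frac{\mu(1+\omega^2)}{2}\Big[1+\chi+\mathrm i\Big(\omega-\frac\chi\omega\Big)\Big].
\ee
For positive $J_1$ and $J_2$, one has $\mu(1+\chi)=[J_1+(\mu-1)J_2]/T_c>0$. The real part $\mathsf c_R$ is then positive. A linearly stable cycle thus exists for small $\rho>0$, with $|\mathsf z|^2\simeq\rho/\mathsf c_R$, where $\simeq$ means that the ratio tends to one as $\rho\to0$.

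To leading order, its phase function is $\Theta=[\arg\mathsf z-(\mathsf c_I/\mathsf c_R)\ln|\mathsf z|]/\omega$ \cite{kuramoto}. For a real vector $\mathbf h$, we get at this order
\be
Z\cdot\mathbf h=\frac1\omega\,{\rm Im}\,\frac{\bar{\mathsf c}\,\mathbf l\cdot\mathbf h}{\mathsf c_R\mathsf z},\qquad
\dot Z\cdot\mathbf h=-{\rm Re}\,\frac{\bar{\mathsf c}\,\mathbf l\cdot\mathbf h}{\mathsf c_R\mathsf z}.
\ee
Only the first harmonic of $\mathbf l\cdot\mathbf h$ survives the average over the cycle. It equals $(1+\mathrm i\omega)\mathsf z$ for $\mathbf h=G(\Gamma)=\Gamma+\dot\Gamma$, and $-2\mathsf c\,\omega^2|\mathsf z|^2\mathsf z$ for $\mathbf h=\nabla^2f[\dot\Gamma,\dot\Gamma]$. Also $D\simeq\langle|Z|^2\rangle_\Gamma$. Equation~(\ref{coeff}) then gives
\be
\begin{aligned}
\gamma&\simeq1-\frac{\mathsf c_I}{\omega\mathsf c_R}=\frac{(1+\omega^2)\chi}{\omega^2(1+\chi)},\\
\kappa&\simeq\frac{2\omega^2|\mathsf c|^2\rho}{\mathsf c_R^2}=\frac{2(1+\omega^2)(\omega^2+\chi^2)}{(1+\chi)^2}\,\rho,\\
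D&\simeq\frac{|\mathsf c|^2|\mathbf l|^2}{2\omega^2\mathsf c_R\,\rho}=\frac{\mu^2(1+\omega^2)^2(\omega^2+\chi^2)}{16\,T_c^2\,\omega^6(1+\chi)\,\rho}.
\end{aligned}
\ee
Conditions~(\ref{hyp}) follow for $\chi\ne0$, and $\Lambda\propto\rho^{2/3}$.

\section{Computation of the slow dynamics}\label{app:slow}

By Khintchine's inequality, every moment of $\eta\cdot\zeta$ is bounded in terms of $|\zeta|$, uniformly in $P$. Pairing with a unit vector and using H\"older's inequality, we see that $F$, $x$ and $y$ have derivatives of every order bounded uniformly in $P$. The same holds for the flow $\mathcal F_t$ of Eq.~(\ref{pop}) over bounded times.

Fix any index $j\ge2$. Let $Y_\perp$ be $Y$ without $Y^j$, and let $r=|Y|$, $r_\perp=|Y_\perp|$. We write $X=u+\eta^jY^j+X_\perp$. For small $r$, the cutoff acts only when $|X_\perp|$ exceeds a fixed constant. By Hoeffding's inequality, this event contributes $O(r_\perp^n)$ for every $n$. We omit these terms, and extend $\nabla\Theta$ and $\Psi$ to the plane with bounded derivatives.

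The map $Y\mapsto(x_b,y_b)_{b\ge2}$ is odd, and its components $b\ne j$ are odd in $Y_\perp$. Hence $(x_b,y_b)=(\nabla\Theta(u)\cdot Y^b,\nabla\Psi(u)\cdot Y^b)$ up to a vector of norm $O(r^3)$, whose components $b\neq j$ have norm $O(r^2r_\perp)$. Also $y_1=\Psi(u)+O(r^2)$. Thus $\Delta$ is comparable to $d$, $r_\perp=O(p)$, and
\be\label{inv}
Y=\dot\Gamma(\theta)\,x+O(|y|+\Delta^2),\qquad Y_\perp=\dot\Gamma(\theta)\,x_\perp+O(|y|+\Delta p).
\ee
The equation for $\theta$ follows from $\dot u=f(u)+O(r^2)$.

Let $\mathcal Q$ be the orthogonal projection in $L^2(\av)$ on the complement of the span of the $\eta^a$. Equation~(\ref{pop}) reads $\dot X=f(X)-\mathcal Qf(X)$. The defining identities of $\Theta$ and $\Psi$ give, for any vector $\zeta$ (with $\zeta^1=0$ in the first line),
\be\label{proj}
\begin{aligned}
\zeta\cdot\dot x&=-\av\big\{\mathcal Q[(\eta\cdot\zeta)\nabla\Theta(X)]\cdot\mathcal Qf(X)\big\},\\
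\zeta\cdot(\dot y+\lambda y)&=-\av\big\{\mathcal Q[(\eta\cdot\zeta)\nabla\Psi(X)]\cdot\mathcal Qf(X)\big\}.
\end{aligned}
\ee

The projection $\mathcal Q$ annihilates every function of $\eta^j$ alone, as well as $\nabla f(u)X_\perp$. Taylor's formula in $X_\perp$ thus gives
\be
\mathcal Qf(X)=\mathcal Q\Big\{[\nabla f(u+\eta^jY^j)-\nabla f(u)]X_\perp+\int_0^1\!(1-t)\nabla^2f(u+\eta^jY^j+tX_\perp)[X_\perp,X_\perp]\,dt\Big\},
\ee
which is $O(rr_\perp)$ in $L^2$. Applying the same formula to $f$ minus its quadratic Taylor term at $u$, we get
\be
\mathcal Qf(X)=\sum_{2\le b<b'}\eta^b\eta^{b'}\nabla^2f(u)[Y^b,Y^{b'}]+O(r^2r_\perp).
\ee
The first factors in Eq.~(\ref{proj}) are $O(r|\zeta|)$, and $\mathcal Q[\eta^j\nabla\Theta(X)]=O(r_\perp)$. This proves the estimates on $\dot y$ and $\dot x_j$ in Eq.~(\ref{slow}). More precisely,
\be
\mathcal Q[(\eta\cdot\zeta)\nabla\Theta(X)]=\sum_{2\le b<b'}\eta^b\eta^{b'}\nabla^2\Theta(u)\big(\zeta^bY^{b'}+\zeta^{b'}Y^b\big)+O(r^2|\zeta|).
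\ee
By orthogonality, up to a vector of norm $O(r^3r_\perp)$,
\be
\dot x_b=-\sum_{b'\ne b}\nabla^2\Theta(u)\big[Y^{b'},\nabla^2f(u)[Y^b,Y^{b'}]\big].
\ee
Every term of this sum contains a component of $Y_\perp$. Replacing $u$ by $\Gamma(\theta)$ and inserting Eq.~(\ref{inv}) therefore produces an error $O(\Delta^3p+\Delta^2|y|)$. Since $\nabla^2\Theta(\Gamma)\dot\Gamma=\dot Z$, the remaining term is $-\hat\kappa(\theta)\mC_b(x)$.

\section{Estimates on the disorder and on the noise}\label{app:noise}

\emph{Disorder.} The first bound in Eq.~(\ref{D1}) is the standard covariance estimate for independent sub-Gaussian vectors \cite{vershynin}. The variables $Ng_b^2$ are independent and sub-exponential, with mean one. The other two bounds follow from the Bernstein and Hoeffding inequalities, with a union bound over patterns.

The two remaining estimates do not depend on the reference pattern, because $G$ is odd. For a unit vector $\zeta$, the average of $\exp[(\xi_i\cdot\zeta)^2/4]$ is at most $\sqrt2$. The sum in Eq.~(\ref{D2}) thus exceeds $4(t+|\mathcal S|)$ with probability at most $\mathrm e^{-t}$. A union bound over sets $\mathcal S$ and over a $1/2$-net of the sphere, with $5^P$ points, gives Eq.~(\ref{D2}).

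For a unit vector $\zeta\in\mathbb R^{2P}$, $\zeta\cdot[E(W)-E(\tilde W)]$ is an average of $N$ independent centred variables with sub-exponential norm $O(|W-\tilde W|)$. By Bernstein's inequality, it exceeds $C|W-\tilde W|(\sqrt{t/N}+t/N)$ with probability at most $2\mathrm e^{-t}$. For $n\ge1$, take a $2^{-n}$-net of the ball $|W|\le2$, with at most $\mathrm e^{CnP}$ points, and choose $t$ to be a large multiple of $nP$. We apply a union bound over $n$, over a $1/2$-net for $\zeta$, and over pairs of points of levels $n$ or $n+1$ at distance $O(2^{-n})$. Except with probability $C\mathrm e^{-P}$, all the corresponding increments of $E$ are $O(n2^{-n}\sqrt\alpha)$. Summing them from the level at which $2^{-n}$ is comparable to $|W-\tilde W|$ gives Eq.~(\ref{D3}).

\emph{Sub-Gaussian bounds.} The variables and their rates are bounded, so $|M_{ik}(t)|\le C$ within a block. For deterministic numbers $a_{ik}$,
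\be\label{subg}
\Big\langle\exp\sum_{i,k}a_{ik}M_{ik}(t)\Big\rangle\le\exp\Big(C\sum_{i,k}a_{ik}^2\Big).
\ee
Indeed, the terms with $|a_{ik}|\le1$ are controlled by the exponential martingale, and the others satisfy $|a_{ik}M_{ik}|\le Ca_{ik}^2$. An integration by parts expresses $\int\mJ\,dM$ as a linear combination of the $M(t)$, with bounded total weight. Jensen's inequality and Eq.~(\ref{D1}) then show that it is $C$-sub-Gaussian. The same integration by parts shows that $\int Z\cdot dM_i$ is bounded.

Averaging the sub-Gaussian bound over a Gaussian vector $\zeta'$, with variance $1/(4\varpi N)$ per component, gives Eq.~(\ref{N1}) without the factor $4$. Doob's $L^2$ inequality gives the version with a maximum.

\emph{Noise strength.} The first part of Eq.~(\ref{N2}) follows from Eq.~(\ref{N1}). For the second, let $\psi_k$ be the periodic solution of $\psi_k-\dot\psi_k=Z_k^2G_k(\Gamma)$, and let $\epsilon_i(t)=\alpha^{1/4}+\min\{1,|X_i-\Gamma(\theta+t)|\}$. Then
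\be
d(\psi_k\sigma_{ik})=\big[-Z_k^2G_k(\Gamma)\sigma_{ik}+\psi_kG_k(\Gamma)+O(\epsilon_i)\big]dt+\psi_k\,dM_{ik}.
\ee
Since $G(\Gamma)=\Gamma+\dot\Gamma$, an integration by parts gives $\langle\psi_kG_k(\Gamma)\rangle_\Gamma=\langle Z_k^2G_k(\Gamma)\Gamma_k\rangle_\Gamma$. Using Eq.~(\ref{rates}), we find
\be\label{I}
I_i=Dt_0-\int_0^{t_0}\psi\cdot dM_i+O\Big(1+\int_0^{t_0}\epsilon_i\,dt\Big),
\ee
with a constant independent of $L$. We multiply by $\eta_i\zeta_i/N$, sum over $i$, and consider the terms in turn.

Only $o(N)$ sites are truncated in Eq.~(\ref{tilt}), so $N^{-1}\sum_i\eta_i\zeta_i=\zeta+o(\sqrt\alpha)$ by Eqs.~(\ref{D1}) and (\ref{D2}). As $|\zeta_i|\le\alpha^{1/4}$, the martingale term is $C\sqrt\alpha$-sub-Gaussian by Eq.~(\ref{subg}). Its norm is thus below $\sqrt\alpha$ except with probability $\exp(-cN\sqrt\alpha)$. The $O(1)$ term gives $O(|\zeta|)$, uniformly in $L$. Finally, for $\|M\|\le\alpha^{1/4}$, Gronwall's lemma gives $N^{-1}\sum_i|X_i-\Gamma(\theta+t)|^2=o(1)$. Hence $\epsilon_i(t)=o(1)$ outside a set of $o(N)$ sites, and $N^{-1}\sum_i\zeta_i^2\epsilon_i^2=o(\alpha)$ by Eq.~(\ref{D2}). This proves Eq.~(\ref{N2}).

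\section{Computation of the evolution over one block}\label{app:block}

The overlaps obey $W(t)=W(0)+\int_0^tF(W)\,dt'+\mathcal B(t)$, where, for each component $k$,
\be
d\mathcal B_k=\Big[E_k(W)+\frac4N\sum_i\eta_i\zeta_i\nu_{ik}Z_k+O(\alpha)\Big]dt+dM_k .
\ee
Thus $\sup|\mathcal B|=O(B)$. By Gronwall's lemma, $W$ stays within $O(B)$ of $W_0(t)=\mathcal F_t(W(0))$. Linearising around $W_0$ and using variation of constants, we obtain
\be\label{duhamel}
x^+=x(W_0(t_0))+\int_0^{t_0}\mJ(t)\,d\mathcal B+O(B^2),\qquad
\mJ(t)=\nabla(x\circ\mathcal F_{t_0-t})(W_0(t)).
\ee
The matrix $\mJ$ is deterministic, and is bounded together with $\dot\mJ=-\mJ\nabla F(W_0)$.

Along $W_0$, Eq.~(\ref{slow}) shows that $\Delta$ and $p$ grow by at most a constant factor, and that $x$ changes by $O(\Delta^2p)$. Integration over $L$ periods gives
\be
x(W_0(t_0))=x-\kappa t_0\,\mC(x)+O(\Delta^3p+\Delta^2|y|),\qquad x_j(W_0(t_0))=x_j+O(\Delta p^2).
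\ee
Integrating the equation for $y$, and using $|W-W_0|=O(B)$, gives Eq.~(\ref{B2}).

On the cycle, $\nabla F$ acts as $\nabla f(\Gamma)$ on each $W^a$ separately. Since $Z$ solves the adjoint equation, $\mJ(t)$ there maps $W$ to $(Z(\theta+t)\cdot W^b)_{b\ge2}$. At distance $\Delta$, $\mJ$ and $\dot\mJ$ differ from these values by $O(\Delta)$. After an integration by parts, the integral in Eq.~(\ref{duhamel}) thus has components $\int Z\cdot d\mathcal B^b$, up to $O(\Delta B)$. We have $E^b(u,0)=g_bG(u)$ exactly, and Eq.~(\ref{D3}) bounds $E(W)-E(u,0)$ by $O(\sqrt\alpha(\Delta+B)^{3/4})$. The crosstalk therefore contributes $t_0\gamma g$, and Eq.~(\ref{B1}) follows.

For Eq.~(\ref{B3}), we keep the row $\mJ_j$ unexpanded in the noise term and set $\mN=\int\mJ_j\,dM$. The tilt contributes $\mathcal K_j+O(\Delta|\zeta|)$. The function $x_j\circ\mathcal F_t$ is even in $Y_\perp$, so the part of $\mJ_j$ acting on $Y_\perp$ is $O(p)$. The corresponding crosstalk components contribute $O(p\sqrt\alpha)$. In the components $1$ and $j$, we set $Y_\perp=0$ at a cost $O(\sqrt\alpha(p+B)^{3/4})$, by Eq.~(\ref{D3}). They then read exactly
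\be
E^1=\frac{g_j}{2}\big[G(u+Y^j)-G(u-Y^j)\big],\qquad
E^j=\frac{g_j}{2}\big[G(u+Y^j)+G(u-Y^j)\big],
\ee
and contribute $t_0\gamma g_j+O((\Delta+B)|g_j|)$. This gives Eq.~(\ref{B3}).

\section{Properties of the effective potential}\label{app:pot}

Let $j$ be the index of a largest $|z_b|$, and $e_{\max}=\max_b|e_b|=o(1)$. We have $U(e)=-3/4+o(1)$, which gives the first part of (i). Since $|z|^4-\sum_bz_b^4\ge|z|^2|z_\perp|^2$,
\be
U\ge\tfrac14|z|^2|z_\perp|^2-|z_\perp|-e_{\max}|z|\ge-|z|^{-2}-e_{\max}|z|,
\ee
which gives the second.

For (ii), consider any sequence, in arbitrary dimensions, with $|z|\le R$, $e_{\max}\to0$ and $\nabla U=\mC(z)-e\to0$. As $|\mC(z)|\le2R^2|z_\perp|$, the norm $|z_\perp|$ stays away from zero. The component $j$ reads $z_j|z_\perp|^2\to0$, so $z_j\to0$. Then $\mC(z)-|z|^2z\to0$, whence $|z|^2z-e\to0$ and $z-e\to0$. This proves (ii) by contradiction.

Along the gradient flow, $\max_b|z_b|$ grows at a rate at most $e_{\max}$. It therefore stays below $R+1$ up to time $1/e_{\max}$. During that time,
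\be
\frac{d|z|^2}{d\tilde t}\le-2|z|^2\big[|z|^2-(R+1)^2\big]+2|z|,
\ee
which is negative for $|z|\ge R+2$. In the ball of radius $R+2$, $U$ is bounded. By (ii), it decreases at a rate at least $c^2$ outside the bottom of the well, and (iii) follows.

\begin{thebibliography}{99}
\bibitem{cao} Y.~Cao, H.~Wang, Q.~Ouyang and Y.~Tu, Nat. Phys. \textbf{11}, 772 (2015).
\bibitem{fruchart} M.~Fruchart, R.~Hanai, P.~B.~Littlewood and V.~Vitelli, Nature \textbf{592}, 363 (2021).
\bibitem{collet} F.~Collet, M.~Formentin and D.~Tovazzi, Phys. Rev. E \textbf{94}, 042139 (2016).
\bibitem{gb23} L.~Guislain and E.~Bertin, Phys. Rev. Lett. \textbf{130}, 207102 (2023).
\bibitem{avni} Y.~Avni, M.~Fruchart, D.~Martin, D.~Seara and V.~Vitelli, Phys. Rev. Lett. \textbf{134}, 117103 (2025).
\bibitem{mattis} D.~C.~Mattis, Phys. Lett. A \textbf{56}, 421 (1976).
\bibitem{gb24} L.~Guislain and E.~Bertin, Hidden collective oscillations in a disordered mean-field spin model with non-reciprocal interactions, arXiv:2406.03874.
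\bibitem{landscapes} L.~Guislain and E.~Bertin, Far-from-equilibrium complex landscapes, arXiv:2405.08452.
\bibitem{lorenzana} G.~Garcia Lorenzana, A.~Altieri, G.~Biroli, M.~Fruchart and V.~Vitelli, Nonreciprocal spin-glass transition and aging, arXiv:2408.17360.
\bibitem{auffinger} A.~Auffinger and R.~Biswas, Langevin dynamics of non-reciprocally coupled spherical spin glasses, arXiv:2610.38230.
\bibitem{xue} S.~Xue, M.~Maghrebi, G.~I.~Mias and C.~Piermarocchi, SciPost Phys. \textbf{19}, 100 (2025).
\bibitem{aguilera} M.~Aguilera and D.~De Martino, Storing infinite dynamical attractors in nonreciprocal associative neural networks, arXiv:2609.07341.
\bibitem{gokmen} D.~E.~G\"okmen, M.~Fruchart, D.~Zendrikov, G.~Indiveri, G.~Biroli and V.~Vitelli, Inertial asynchronous computation, arXiv:2607.21965.
\bibitem{aonishi} T.~Aonishi, Phys. Rev. E \textbf{58}, 4865 (1998).
\bibitem{holzel} R.~W.~H\"olzel and K.~Krischer, SIAM J. Appl. Dyn. Syst. \textbf{14}, 188 (2015).
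\bibitem{hopfield} J.~J.~Hopfield, Proc. Natl. Acad. Sci. USA \textbf{79}, 2554 (1982).
\bibitem{henley} C.~L.~Henley, Phys. Rev. Lett. \textbf{62}, 2056 (1989).
\bibitem{lucon} E.~Lu\c con and C.~Poquet, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{53}, 1196 (2017).
\bibitem{kuramoto} Y.~Kuramoto, \emph{Chemical Oscillations, Waves, and Turbulence} (Springer, 1984).
\bibitem{fw} M.~I.~Freidlin and A.~D.~Wentzell, \emph{Random Perturbations of Dynamical Systems} (Springer, 2012).
\bibitem{guillamon} A.~Guillamon and G.~Huguet, SIAM J. Appl. Dyn. Syst. \textbf{8}, 1005 (2009).
\bibitem{huguet} G.~Huguet and R.~de la Llave, SIAM J. Appl. Dyn. Syst. \textbf{12}, 1763 (2013).
\bibitem{newman} C.~M.~Newman, Neural Networks \textbf{1}, 223 (1988).
\bibitem{gh} J.~Guckenheimer and P.~Holmes, \emph{Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields} (Springer, 1983).
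\bibitem{vershynin} R.~Vershynin, \emph{High-Dimensional Probability} (Cambridge University Press, 2018), Theorem 4.6.1.
\end{thebibliography}

\end{document}
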